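\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Many-Body Scaling Laws for the Size and Monopole Response of Bose Gases in Newtonian and MOND Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the size and monopole response of $N$ bosons in a Newtonian trap and in the logarithmic trap of Modified Newtonian Dynamics (MOND) from the many-body Schr\"odinger equation. The repulsion is fixed and of arbitrary strength, and no ansatz, mean-field approximation or condensation is assumed. Both traps bind for all parameters. In the MOND trap the radius grows as $N^{1/3}$ at every density, with a prefactor fixed by a Laplace transform of the equation of state. The monopole frequency scale is $N^{-1/3}$, and the compressibility sum-rule frequency is tied to the shape of the cloud by a formula that does not involve the interaction. The Newtonian trap also obeys scaling laws, with exponents $1/2$ and $-3/4$. In both traps we prove that the exact motion of the width after a weak quench is bounded above and below by two cosines with these frequency scales. The MOND exponents found earlier with a Gaussian ansatz thus hold far beyond mean-field theory as laws in the atom number, although not as laws in the scattering length.
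\end{abstract}
\maketitle

\section{Introduction}

Modified Newtonian Dynamics (MOND) accounts for flat galactic rotation curves by changing the law of gravity below an acceleration $a_0$~\cite{mond}. Far from a mass $M$ it replaces the potential $-GM/r$ by $\sqrt{GMa_0}\ln r$. Liu~\cite{liu} proposed to compare the two laws in a cold-atom simulation. From a Gaussian ansatz for the Gross-Pitaevskii (GP) equation with coupling $\beta$, that work obtained a size $\propto\beta^{1/3}$ and a monopole frequency $\propto\beta^{-1/3}$ in the logarithmic trap. It also concluded that this trap binds only in the deep-MOND regime, and that the Newtonian trap has no simple scaling law.

Several earlier lines of work bear on these questions. The mean-field Thomas-Fermi (TF) profile and the modes of a condensate around a point mass have been studied for dark-matter cores~\cite{chavanis,bh}. Local thermodynamics has been justified for quantum gases in macroscopic external fields~\cite{mp}, and the GP functional for dilute trapped bosons~\cite{lsy}. Collective frequencies beyond mean field are commonly estimated from sum rules~\cite{blm,stringari,ms,abraham}. These give upper bounds on the lowest excitation frequency, and they concern infinitesimal perturbations.

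In this work we prove the scaling laws for the $N$-body problem. This matters for the logarithmic trap because a radius $\propto N^{1/3}$ means a density that does not decrease with $N$, so GP theory does not become exact for large clouds. Result~1 gives binding and the limiting density, with the exact prefactor of the size. Result~2 locates the monopole strength from both sides, at frequencies of order $N^{-3/4}$ (Newton) and $N^{-1/3}$ (MOND). Result~3 bounds the real-time motion from both sides, for quenches that create a diverging number of quanta. The localization methods and the sum rules are standard. To our knowledge, the many-body laws for these singular traps, the relation~(\ref{OmM}) and the real-time bounds are new.

Section~\ref{TM} defines the model and its scales. Section~\ref{G} treats the ground state, and Section~\ref{DB} the monopole spectrum and the time evolution. Section~\ref{co} concludes.

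\section{Theoretical Model}\label{TM}

\subsection{Many-Body Hamiltonian}

We use the units $\hbar=m=GM=1$ of Ref.~\cite{liu}, in which the MOND parameter is $\eta=\sqrt{a_0}$. The Hamiltonian, defined as a quadratic form, is
\begin{equation}
H_N=K+\sum_iV(r_i),\qquad K=T+W=-\frac12\sum_i\nabla_i^2+\sum_{i<j}v(r_{ij}).
\end{equation}
Its lowest energy $E_N$ is the same with and without Bose symmetry, so trial states need not be symmetrized. We write $D=r\,d/dr$. The letters $c,C$ denote positive constants independent of $N$.

The pair potential $v\ge0$ is $C^3$ for $r>0$, and $\liminf_{r\to0}v>0$. For some $q>3$ we assume
\begin{equation}
v\le Cr^{-q}\quad(r\ge1),\qquad |D^jv|\le C\bar v\quad(j=1,2,3),\qquad \bar v=v+(1+r)^{-q}.
\label{v}
\end{equation}
This includes smooth finite-range repulsions, Yukawa potentials, $\gamma/(1+r^q)$ and $\gamma r^{-q}$, at any strength. The scattering length is $a$, and the GP coupling is $\beta=4\pi aN$.

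The two traps are
\begin{equation}
V=-\frac1r\quad\text{(Newton)},\qquad V=\eta\ln r+w(r)\quad\text{(MOND)},
\end{equation}
where $|D^jw|\le C/r$ for $0\le j\le3$. The choice $w=0$ is the trap of Ref.~\cite{liu}, up to a constant. The term $w$ also allows a full MOND field with its Newtonian core. For example, the interpolation function $u/(1+u)$ gives $Dw=(2r)^{-1}+[\eta^2+(2r)^{-2}]^{1/2}-\eta$.

\subsection{Scaled Variables and Equation of State}

We let $N\to\infty$ with $v$ and $V$ fixed. The length $L$, the density and energy scale $\nu=N/L^3$, and the frequency $\omega_0=\sqrt\nu/L$ are
\begin{equation}
\begin{array}{lllll}
\text{Newton:}&L=N^{1/2},&\nu=N^{-1/2},&\omega_0=N^{-3/4},&U(x)=-1/x,\\
\text{MOND:}&L=N^{1/3},&\nu=1,&\omega_0=N^{-1/3},&U(x)=\eta\ln x.
\end{array}
\end{equation}
Here $\mathbf x=\mathbf r/L$, and $U$ is the scaled trap. In both cases $\nu L^2\to\infty$. Put $[f]=N^{-1}\sum_if(\mathbf x_i)$ and
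\begin{equation}
\cK=\frac K{N\nu},\qquad \cH=\frac{H_N-Nc_N}{N\nu},\qquad \cH_\eps=\cH+\frac\eps2[x^2],\qquad U_\eps=U+\frac\eps2x^2,
\end{equation}
with $c_N=0$ (Newton) or $c_N=\eta\ln L$ (MOND). The parameter $0\le\eps\le1$ describes a harmonic probe of frequency $\sqrt\eps\,\omega_0$. The lowest energy of $\cH_\eps$ is $\cE_{N,\eps}$. The scaled width of a state is $\sigma=\langle[x^2]\rangle^{1/2}$.

We use two known facts about the lowest energy $E_D(k,\ell)$ of $K$ for $k$ atoms in a Dirichlet cube of side $\ell$.
\begin{itemize}
\item If $\ell\to\infty$ and $k/\ell^3\to\rho$, then $E_D/\ell^3$ tends to a finite convex function $e_v(\rho)$~\cite{ruelle}.
\item As $\rho\to0$, $e_v(\rho)\sim2\pi a\rho^2$. The finite-box bounds behind this formula give $E_D\sim2\pi ak^2/\ell^3$ when $\ell\to\infty$ with $k$ of order $\ell^2$~\cite{ly}. (For the lower bound, truncate $v$ and remove the cutoff last.)
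\end{itemize}
Set $e(\rho)=2\pi a\rho^2$ in the Newtonian case and $e=e_v$ in the MOND case. Then in both cases
\begin{equation}
\frac{E_D(k,bL)}{N\nu}\to b^3e(m/b^3)\qquad\text{if } k/N\to m>0 .
\label{cube}
\end{equation}
The pressure is $p(\mu)=\sup_{\rho\ge0}\{\mu\rho-e(\rho)\}$, and its right derivative $n(\mu)$ is the density at chemical potential $\mu$. Both vanish for $\mu\le0$ and are positive for $\mu>0$. Equation~(\ref{neu}) below gives $e\ge c\rho^2$, so $p\le C\mu^2$ and $n\le C|\mu|$. We do not assume that $n$ is continuous, so first-order transitions inside the cloud are allowed.

\section{Ground State Properties}\label{G}

\subsection{Control of the Trap Center}

Both traps are singular, and we must first show that the atoms do not pile up at the origin. The basic estimate is that $k$ atoms in a Neumann cube of side $\ell\ge1$ satisfy
\begin{equation}
K\ge c\,k(k-1)/\ell^3 .
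\label{neu}
\end{equation}
To prove it, choose $d_0,v_0>0$ with $v\ge v_0$ for $r\le\sqrt3d_0$. Consider a cube of side $d\ge d_0$, a point $\mathbf r'$ in it, and a function $\psi$ with mean $\bar\psi$. The Sobolev inequality $\|\psi-\bar\psi\|_6\le C\|\nabla\psi\|_2$ is scale invariant. Restricting $\psi-\bar\psi$ to a subcube of side $d_0$ that contains $\mathbf r'$, we get
\[
|\bar\psi|^2\le C\int\big(|\nabla\psi|^2+v(|\mathbf r-\mathbf r'|)|\psi|^2\big).
\]
Together with $\|\psi\|_2^2\le d^3|\bar\psi|^2+Cd^2\|\nabla\psi\|_2^2$, this gives $-\nabla^2+v(|\mathbf r-\mathbf r'|)\ge cd^{-3}$. Pairing each atom with its cyclic successor yields $K\ge c(k-1)d^{-3}$ in such a cube.

For $k\ge2$ choose an integer $s$ with $k/16\le s^3\le k/2$. If $\ell/s\ge d_0$, divide the cube into $s^3$ Neumann cells and drop the interactions between cells. This gives $K\ge c(k-s^3)s^3/\ell^3$. Otherwise use $s'^3$ cells with $s'=\lceil\ell/d_0\rceil\le s$. Every pair in a cell then has $v\ge v_0$, so $W\ge\frac12v_0(k^2/s'^3-k)\ge ck^2/\ell^3$. This proves Eq.~(\ref{neu}).

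We draw two consequences. First, average Eq.~(\ref{neu}) over translates of a grid of mesh $2\ell$. Two atoms within distance $\ell$ share a cell with probability at least $1/8$, so the number of such pairs is at most $C\ell^3K$. Summing over $\ell=1,2,4,\dots$ with weights $\ell^{-q}$ gives
\begin{equation}
\sum_{i<j}\bar v(r_{ij})\le CK .
\label{pairs}
\end{equation}

Second, for $A,\ell\ge1$ and $\alpha\in\{\frac12,1\}$,
\begin{equation}
A\sum_{i:\,r_i\le\ell}r_i^{-\alpha}\le K+C\big(A^2\ell^{3-2\alpha}+A^4\big).
\label{center}
\end{equation}
To see this, tile space by $[-1,1]^3$ and by successive shells, each made of 56 cubes of side $d=1,2,4,\dots$ on which $r\ge d$. Only shells with $d\le\ell$ matter. In one of their cubes, holding $k$ atoms, the left side minus $K$ is at most
\[
Ad^{-\alpha}k-ck(k-1)d^{-3}\le CA^2d^{3-2\alpha}.
\]
These terms form a geometric sum. In the central cube, Hardy's inequality gives $Ar^{-\alpha}\le-\frac14\nabla^2+CA^2$. The remaining half of $K$ then leaves at most $CA^2k-ck(k-1)\le CA^4$.

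Now let $U^\kappa(x)=U(\max\{x,\kappa\})$. For every $0<\theta<1$, all sufficiently small $\kappa$, and then all large $N$,
\begin{equation}
\pm\big(\cH-\cK-[U^\kappa]\big)\le\theta(\cK+1).
\label{reg}
\end{equation}
In the Newtonian case this is Eq.~(\ref{center}) with $\alpha=1$, $A=1/\theta$ and $\ell=\kappa L$. The remainder is $C\kappa/\theta+o(1)$. In the MOND case use $\ln(\ell/r)\le2(\ell/r)^{1/2}$, with $\ell=\kappa L$ and $A=2\eta\sqrt\ell/\theta$. The remainder is $C\kappa^3/\theta+o(1)$. The term $w$ is covered by the choice $\alpha=1$, $A=1/\theta$, $\ell=L$, which gives
\begin{equation}
\frac1{N\nu}\sum_i\frac1{r_i}\le\theta\cK+
\begin{cases}C/\theta+o(1)&\text{(Newton)},\\ o(1)&\text{(MOND)}.\end{cases}
\label{coul}
\end{equation}
In particular, Eq.~(\ref{reg}) shows that $\langle\cK\rangle$ is bounded whenever $\langle\cH\rangle$ is bounded above.

\subsection{Ground Energy and Density}

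Define the local-density profile and its energy by
\begin{equation}
\rho_\eps=n(\mu_\eps-U_\eps),\qquad \int\rho_\eps=1,\qquad
\cE_\eps=\int\big(e(\rho_\eps)+U_\eps\rho_\eps\big)=\mu_\eps-\int p(\mu_\eps-U_\eps).
\end{equation}
The normalization fixes a unique $\mu_\eps<U_\eps(\infty)$, so $\rho_\eps$ has compact support. By the definition of $p$, it minimizes $\int(e(\rho)+U_\eps\rho)$ among normalized densities.

For an upper bound on $\cE_{N,\eps}$, take a grid of mesh $b$ in $\mathbf x$, and let $m_j$ be the mass of $\rho_\eps$ in cell $j$. In each cell with $m_j>0$, put $(m_j+o(1))N$ atoms in the Dirichlet ground state of a concentric cube of side $b'<b$. Atoms in different cubes contribute $O(N^2L^{-q})=o(N\nu)$ to $W$. Let $N\to\infty$ and then $b'\to b$. By Eq.~(\ref{cube}) and Jensen's inequality, the limit of $\langle\cK\rangle$ is at most $\int e(\rho_\eps)$. Applying Eq.~(\ref{reg}) and sending $b,\kappa,\theta$ to zero in that order gives $\limsup\cE_{N,\eps}\le\cE_\eps$.

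For a lower bound, let $u(\mathbf x)$ be continuous, and nonnegative outside a ball. Choose a smooth periodic partition $\sum_j\chi_j^2=1$, with $\chi_j$ supported in the cube $Q_j$ of side $b'=b(1+b)$ concentric with cell $j$. Apply the IMS localization formula~\cite{cfks} with the products $\prod_i\chi_{j_i}(\mathbf x_i)$. The error in $\cK$ is $O(1/\nu L^2)$ at fixed $b$. After dropping interactions between atoms with different labels, the $k_j$ atoms labeled $j$ contribute at least
\[
\frac{E_D(k_j,b'L)}{N\nu}+\frac{k_j}N\min_{Q_j}u
\]
to $\cK+[u]$. Only finitely many of these terms can be negative. Apply Eq.~(\ref{cube}) along subsequences on which $k_j/N$ converges, or $E_D\ge0$ if the limit is zero. Each such term is then at least $-b'^3p(-\min_{Q_j}u)-o(1)$, uniformly in $k_j\le N$. Letting $b\to0$ gives $\cK+[u]\ge-\int p(-u)-o(1)$.

Let $|z|<1/2$, and let $\varphi$ be continuous with compact support. Use Eq.~(\ref{reg}) and take
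\[
u=\frac{U^\kappa+\eps x^2/2+\varphi-\mu_\eps}{1+z-\theta}.
\]
Since $U^\kappa\ge U$, $p\le C\mu^2$ and $U$ is locally square integrable, we may let $\theta\to0$. We obtain
\begin{equation}
\cH_\eps+z\cK+[\varphi]\ge\mu_\eps-(1+z)\int p\Big(\frac{\mu_\eps-U_\eps-\varphi}{1+z}\Big)-o(1).
\label{lower}
\end{equation}
At $z=0$, $\varphi=0$ this matches the upper bound, so $\cE_{N,\eps}\to\cE_\eps$.

The right side of Eq.~(\ref{lower}) is differentiable at that point, because $p$ has only countably many corners and $U_\eps$ is strictly increasing. Taking small perturbations of both signs shows that every sequence of states with $\langle\cH_\eps\rangle\to\cE_\eps$ satisfies
\begin{equation}
\langle[\varphi]\rangle\to\int\varphi\rho_\eps,\qquad \langle\cK\rangle\to\int e(\rho_\eps).
\label{conv}
\end{equation}

\subsection{Binding and Scaling Laws for the Size}

It remains to show that a ground state exists and that distant atoms do not affect its moments. In the next two paragraphs $V$, $H_N$ and $E_N$ include the probe.

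Suppose that $N-1$ atoms have a ground state $\Psi$, and insert one more atom with the trial function $\Psi\,\phi(\mathbf r)f(d)$. Here $d$ is the distance from $\mathbf r$ to the nearest other atom, as in Dyson's construction~\cite{ly}, and $f$ rises linearly from $0$ at $d=1$ to $1$ at $d=2$. The function $\phi$ is a normalized bump scaled to the shell $\Lambda/2\le r\le\Lambda$. The squared norm is at least $1-CN\Lambda^{-3}$. Using the equation for $\Psi$ and the integrability of $v$ on $r\ge1$, we find for $\Lambda^3\ge2CN$
\begin{equation}
E_N-E_{N-1}\le\sup_{\Lambda/2\le r\le\Lambda}V+C\big(\Lambda^{-2}+N\Lambda^{-3}\big).
\label{insert}
\end{equation}
For large $\Lambda$ the right side is below $V(\infty)$ in both traps. On the other hand, $v\ge0$ implies $H_N\ge E_{N-1}+V(r_i)$ for each $i$. IMS localization therefore places the essential spectrum at or above $E_{N-1}+V(\infty)$. By induction, a bound ground state exists for every $N$. It is positive off the singularities of the potential, and hence unique.

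For a bounded Lipschitz function $\chi(\mathbf r_1)$, the same operator inequality gives the Agmon-type estimate~\cite{agmon}
\[
\big\langle\chi^2\,(V(r_1)-E_N+E_{N-1})\big\rangle\le\tfrac12\langle|\nabla\chi|^2\rangle
\]
in the ground state. Take $\Lambda=\zeta L$ in Eq.~(\ref{insert}). For $x_1\ge2\zeta$, the factor multiplying $\chi^2$ is at least $\nu\{U(2\zeta)-U(\zeta)-C\zeta^{-3}-o(1)\}$. This exceeds $c\nu$ for a fixed large $\zeta$. Using truncations of $\chi=(x_1-2\zeta)_+^k$ and induction on $k$, we get
\[
\langle(x_1-2\zeta)_+^{2k}\rangle\le C_k(\nu L^2)^{-k}\to0 .
\]
With Eq.~(\ref{conv}), it follows that $\langle[x^k]\rangle\to M_k(\eps)=\int x^k\rho_\eps$ for all $k>0$. We write $M_k=M_k(0)$.

Defining the edge $R$ by $U(R)=\mu_0$ and normalizing $\rho_0$, we have proved the following.

\medskip\noindent\textbf{Result 1.} \textit{Both traps have a unique bound ground state for every $N$, every $\eta>0$ and every admissible $v$. As $N\to\infty$, its scaled density converges weakly, with all positive moments, to a profile $\rho_0$ supported in $x\le R$. In the Newtonian trap,}
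\begin{equation}
\rho_0=\frac1{4\pi a}\Big(\frac1x-\frac1R\Big)_+,\qquad R=\sqrt{6a},\qquad \langle r^2\rangle\sim\frac95aN=\frac{9\beta}{20\pi}.
\label{sizeN}
\end{equation}
\textit{In the MOND trap, $\langle r^k\rangle\sim M_kN^{k/3}$, with}
\begin{equation}
\rho_0=n\Big(\eta\ln\frac Rx\Big),\qquad \frac1{R^3}=4\pi\int_0^\infty n(\eta\xi)\,e^{-3\xi}\,d\xi .
\label{sizeM}
\end{equation}

This corrects two conclusions of Ref.~\cite{liu}. The absence of binding was inferred there from a positive energy, but the logarithmic trap has no escape threshold. The Newtonian TF width quoted there does not minimize the Gaussian TF energy. The minimizer is $[3\sqrt\pi\beta/(4(2\pi)^{3/2})]^{1/2}$, or $2.9$ at $\beta=100$, compared with the full Gaussian value $3.64$. Equation~(\ref{sizeN}) shows that the TF profile known from mean-field theory~\cite{chavanis} is in fact the exact many-body limit.

The MOND cloud is dilute only as $\eta\to0$. Then $n(\mu)\sim\mu/4\pi a$, and dominated convergence gives
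\begin{equation}
R^3\sim\frac{9a}\eta,\qquad M_k\sim\frac{9R^k}{(k+3)^2},\qquad
\langle r^2\rangle^{1/2}\sim\frac35\Big(\frac{9\beta}{4\pi\eta}\Big)^{1/3}.
\label{dilute}
\end{equation}
The coefficient of $(\beta/\eta)^{1/3}$ is $0.537$, where the Gaussian ansatz gives $0.559$.

The first correction is also explicit. For bounded $v$ of finite range, the Lee-Huang-Yang formula
\[
e_v=2\pi a\rho^2\Big(1+\frac{128}{15\sqrt\pi}\sqrt{\rho a^3}+o(\sqrt\rho)\Big)
\]
is a theorem~\cite{fs,bcs}. It gives $p=\frac{\mu^2}{8\pi a}\big(1-\frac{64}{15\pi}a\sqrt\mu+o(\sqrt\mu)\big)$. Integrating Eq.~(\ref{sizeM}) by parts, we find
\begin{equation}
R=\Big(\frac{9a}\eta\Big)^{1/3}\Big(1+\frac{4a\sqrt\eta}{3\sqrt{3\pi}}+o(\sqrt\eta)\Big).
\label{lhy}
\end{equation}
The exponent $1/3$ is therefore exact in $N$ but not in $a$.

\section{Monopole Spectrum and Dynamical Behavior}\label{DB}

\subsection{Dilations and the Exact Equation of Motion}

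The Gaussian method varies a width and a quadratic phase~\cite{liu,pg}. We apply the same two operations to the exact wavefunction. Let $(S_s\Psi)(X)=e^{-3Ns/2}\Psi(e^{-s}X)$, where $X=(\mathbf r_1,\dots,\mathbf r_N)$, and define
\begin{equation}
h_\Psi(s)=\langle S_s\Psi,\cH S_s\Psi\rangle-\cE_{N,0}\ge0 .
\end{equation}
For $j=1,2,3$ its derivatives are
\begin{equation}
h_\Psi^{(j)}(s)=\frac1{N\nu}\Big\langle(-2)^je^{-2s}T+\sum_{i<k}D^jv(e^sr_{ik})+\sum_iD^jV(e^sr_i)\Big\rangle_\Psi .
\label{hj}
\end{equation}
Equation~(\ref{v}) gives $|D\bar v|\le C\bar v$, so $\bar v(e^sr)\le C\bar v(r)$ for $|s|\le1$. By Eqs.~(\ref{pairs}), (\ref{reg}) and (\ref{coul}), for large $N$,
\begin{equation}
|h_\Psi^{(j)}(s)|\le C\qquad\text{if } |s|\le1 \text{ and } h_\Psi(0)\le1 .
\label{hbound}
\end{equation}

Start from the ground state of $H_N$, of width $\sigma_0$, and switch on the probe at $t=0$. Dots denote derivatives in $\tau=\omega_0t$. The initial state is real, so $\dot\sigma(0)=0$. The state $\Psi(t)$ stays in the form domain, where $\nabla\Psi$, $W^{1/2}\Psi$ and $|X|\Psi$ are square integrable. It obeys the virial identity
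\[
\frac12\frac{d^2\sigma^2}{d\tau^2}=-h_\Psi'(0)-\eps\sigma^2 .
\]
No further regularity is needed for this. The continuity equation expresses $d\sigma^2/d\tau$ through the generator of $S_s$. One then differentiates $\langle\Psi,S_s\Psi\rangle$ in time, divides by $s$, and lets $s\to0$ in the time-integrated identity. The limit is allowed because $S_s$ preserves the form domain and Eq.~(\ref{hj}) defines bounded forms on it.

Remove the uniform radial flow by setting
\[
\hat\Psi=\exp\Big(-\frac{i\omega_0\dot\sigma}{2\sigma}\sum_ir_i^2\Big)\Psi .
\]
Such phase shifts are a standard way to bound a current by an excess energy~\cite{banica}. This one lowers $\langle T\rangle/N\nu$ by $\dot\sigma^2/2$ and leaves $|\Psi|$ unchanged. Energy conservation and the virial identity become
\begin{equation}
h_{\hat\Psi}(0)+\frac12\dot\sigma^2=\frac\eps2(\sigma_0^2-\sigma^2),\qquad
\sigma\ddot\sigma=-h_{\hat\Psi}'(0)-\eps\sigma^2 .
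\label{eom}
\end{equation}
These equations are exact. We shall close them by bounding $h$ above and below with two parabolas.

\subsection{Characteristic Frequencies for the Two Potentials}

The lower parabola comes from the static response. For any $\mu<U_\eps(\infty)$,
\[
\int x^k\,n(\mu-U_\eps)\,d^3x=\frac{4\pi}{k+3}\int_0^\infty\varrho^{k+3}\,dn(\xi),\qquad \varrho=U_\eps^{-1}(\mu-\xi).
\]
The right side is $C^1$ in $(\mu,\eps)$ even if $n$ jumps. At $(\mu_0,0)$ its two derivatives are $J_k$ and $-J_{k+2}/2$, where
\[
J_k=4\pi\int_0^\infty\frac{\varrho^{k+2}}{U'(\varrho)}\,dn(\xi).
\]
Normalization gives $d\mu_\eps/d\eps=J_2/2J_0$ at $\eps=0$. The minimum property of $\rho_\eps$ gives $d\cE_\eps/d\eps=M_2(\eps)/2$. Therefore
\begin{equation}
M_2(\eps)=M_2\Big(1-\frac{2\eps}{\Omega_-^2}\Big)+o(\eps),\qquad
\cE_\eps-\cE_0=\frac{M_2}2\Big(\eps-\frac{\eps^2}{\Omega_-^2}\Big)+o(\eps^2),
\label{static}
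\end{equation}
with $\Omega_-^2=4M_2/(J_4-J_2^2/J_0)$. The denominator is positive by the Cauchy-Schwarz inequality, since $dn$ is not a point mass.

For the Newtonian trap $J_k=R^{k+3}/(a(k+3))$ and $M_2=R^4/20a$, so
\begin{equation}
\Omega_-^2=\frac{35}{4R^3}.
\label{OmN}
\end{equation}
For the MOND trap $U'=\eta/\varrho$, so $J_k=(k+3)M_k/\eta$ whatever the equation of state. Hence
\begin{equation}
\Omega_-^2=\frac{12\,\eta\,M_2}{21M_4-25M_2^2}.
\label{OmM}
\end{equation}
In the dilute limit~(\ref{dilute}) this becomes $7\eta/R^2$, that is,
\[
\omega_0\Omega_-\sim\sqrt7\,(4\pi/9)^{1/3}\,\eta^{5/6}\beta^{-1/3}.
\]

The upper parabola comes from the stiffness against sudden dilation. Let $B$ be the supremum of $\limsup h_{\Psi_N}''(0)$ over all sequences with $h_{\Psi_N}(0)\to0$, and put
\begin{equation}
\Omega_+^2=B/M_2 .
\end{equation}
This number is finite by Eq.~(\ref{hbound}) and does not depend on $N$.

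It can often be made explicit. Along such sequences $h'(0)\to0$, because $h\ge0$ and $h''$ is bounded. By Eqs.~(\ref{coul}) and (\ref{conv}), the trap terms in Eq.~(\ref{hj}) for $j=1,2$ tend to $(3/R,-3/R)$ in the Newtonian case and to $(\eta,0)$ in the MOND case. In the former we used $[1/x]=\cK-\cH$.

If $D^2v\le-qDv$, as for $v=\gamma/(1+r^q)$, then $4T+\sum D^2v\le q(2T-\sum Dv)$. Thus
\begin{equation}
\Omega_+^2\le\frac{10(q-1)}{R^3}\quad\text{(Newton)},\qquad \Omega_+^2\le\frac{q\eta}{M_2}\quad\text{(MOND)}.
\end{equation}
For $v=\gamma r^{-q}$ we use the identity $4T+q^2W=(q+2)(2T+qW)-2qK$ and Eq.~(\ref{conv}). Since $\int e(\rho_0)=1/R$ in the Newtonian case, we get the exact values
\begin{equation}
\Omega_+^2=\frac{10(q+3)}{3R^3}\quad\text{(Newton)},\qquad
\Omega_+^2=\frac{(q+2)\eta-2q\int e(\rho_0)}{M_2}\quad\text{(MOND)}.
\end{equation}
In the dilute MOND limit $\int e(\rho_0)\sim\eta/3$, and so
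\begin{equation}
\Omega_+^2/\Omega_-^2\to25(q+6)/189 .
\label{ratio}
\end{equation}
The ratio $\Omega_+/\Omega_-$ is then $1.26$ for $q=6$ and $1.15$ for $q=4$. It tends to $1.09$ as $q\to3$, where the interaction scales like a contact term.

Finally we specify the probe. Let $\sigma_{N,\eps}$ be the ground-state width of $\cH_\eps$. Both $\cE_{N,\eps}$ and $\sigma_{N,\eps}$ are monotone in $\eps$ and have continuous limits, so
\[
\delta_N=\sup_{0\le\eps\le1}\big(|\cE_{N,\eps}-\cE_\eps|+|\sigma_{N,\eps}^2-M_2(\eps)|\big)\to0 .
\]
A \textit{weak probe} is any sequence $\eps=\eps_N>0$ that tends to zero slowly enough that $\delta_N=o(\eps^2)$. It does not change the limiting cloud.

\subsection{Collective Excitation Spectrum}

For $\eps\le\eps'\le2\eps$, the Hamiltonian with probe $\eps'$ has a discrete spectrum. Call its eigenstates $|l\rangle$ and its excitation energies $\omega_0\Omega_l$. The monopole operator $I=\frac12\sum_ir_i^2$ has oscillator strengths
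\[
f_l=\omega_0\Omega_l\,|\langle l|I|0\rangle|^2/\langle0|I|0\rangle .
\]
With sums over $l\ne0$, the usual sum rules~\cite{blm,ms} read
\begin{equation}
\sum_lf_l=1,\qquad \sum_l\frac{f_l}{\Omega_l^2}=-\frac{d\ln\sigma_{N,\eps'}}{d\eps'},\qquad
\sum_lf_l\Omega_l^2\le\frac{h_{|0\rangle}''(0)}{\sigma_{N,\eps'}^2}+2\eps' .
\label{sum}
\end{equation}
The first follows from $|\nabla I|^2=2I$. The second is perturbation theory for a simple eigenvalue. For the third, the excitation energy of $S_s|0\rangle$ is $\sum_l\omega_0\Omega_l|\langle l|S_s|0\rangle|^2$. The generator of $S_s$ is the commutator $[H_N,I]$, so $s^{-1}\langle l|S_s|0\rangle\to\omega_0\Omega_l\langle l|I|0\rangle$. Dividing by $s^2$ and using Fatou's lemma gives the inequality.

Let an overbar denote the average with weights $f_l$, followed by the uniform average over $\eps'\in[\eps,2\eps]$. The second sum rule integrates to $\eps^{-1}\ln(\sigma_{N,\eps}/\sigma_{N,2\eps})$, whose limit is given by Eq.~(\ref{static}). In the third, $h_{|0\rangle}(0)\le\cE_{N,2\eps}-\cE_{N,0}\to0$, so $h_{|0\rangle}''(0)\le B+o(1)$ uniformly in $\eps'$. Jensen's and Markov's inequalities now give the following.

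\medskip\noindent\textbf{Result 2.} \textit{For every weak probe,}
\begin{equation}
\lim_{N\to\infty}\overline{\Omega^{-2}}=\Omega_-^{-2},\qquad \limsup_{N\to\infty}\overline{\Omega^2}\le\Omega_+^2 .
\end{equation}
\textit{Hence $0<\Omega_-\le\Omega_+<\infty$, and the mean monopole frequency lies between $(\Omega_--o(1))\omega_0$ and $(\Omega_++o(1))\omega_0$. For every $A>1$, the fraction of the averaged strength outside $[\omega_0\Omega_-/A,\;A\omega_0\Omega_+]$ is at most $2/A^2+o(1)$.}
\medskip

Thus no strength escapes to frequencies much lower or much higher than $N^{-3/4}$ in the Newtonian trap, or $N^{-1/3}$ in the MOND trap.

\subsection{Dynamical Evolution}

We return to the quench, now without any averaging. It deposits an energy of order $N\nu\eps^2$. For slowly vanishing $\eps$ this is a diverging multiple of $\omega_0$, so linear response at fixed $N$ does not justify the motion. We work with Eq.~(\ref{eom}) instead, and write
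\begin{equation}
\sigma(\tau)=\sigma_0\big(1-\eps\,y_N(\tau)\big).
\end{equation}

Fix $\lambda\ge0$. The variational principle for $\cH_{\lambda\eps}$, with Eq.~(\ref{static}) and $\delta_N=o(\eps^2)$, gives
\begin{equation}
h_{\hat\Psi}(s)\ge\frac{\lambda\eps}2\big(\sigma_0^2-e^{2s}\sigma^2\big)-\frac{\lambda^2\eps^2M_2}{2\Omega_-^2}-o(\eps^2),
\label{below}
\end{equation}
uniformly in $s$ and $\tau$. Take $s=0$, $\lambda=2$ and compare with Eq.~(\ref{eom}). This gives $0\le\sigma_0^2-\sigma^2\le C\eps$, and then $h_{\hat\Psi}(0)+\dot\sigma^2/2\le C\eps^2$. Since $h_{\hat\Psi}(\pm\eps)\ge0$, Eq.~(\ref{hbound}) gives $|h_{\hat\Psi}'(0)|\le C\eps$.

Hence $y_N$, $\dot y_N$ and $\ddot y_N$ are bounded uniformly in $N$ and $\tau$. Every subsequence has a further subsequence that converges in $C^1$ on bounded intervals, with weak-$*$ convergence of $\ddot y_N$. Let $y$ be such a limit, and put $g=y-\dot y^2/2$. We have $y(0)=\dot y(0)=0$.

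By Eq.~(\ref{eom}),
\[
\frac{h_{\hat\Psi}(0)}{\eps^2\sigma_0^2}=y_N-\frac12\dot y_N^2+O(\eps),\qquad
\frac{h_{\hat\Psi}'(0)}{\eps\sigma_0^2}=\ddot y_N-1+O(\eps).
\]
For fixed real $z$, Eq.~(\ref{hbound}) and the definition of $B$ give
\[
h_{\hat\Psi}(\eps z)\le h_{\hat\Psi}(0)+\eps z\,h_{\hat\Psi}'(0)+\tfrac12B\eps^2z^2+o(\eps^2).
\]
Combine this with Eq.~(\ref{below}) at $s=\eps z$ and divide by $\eps^2\sigma_0^2$. The resulting inequality is linear in $\ddot y_N$, so it passes to the limit. Taking rational $z$ and $\lambda$ first, and then optimizing over $\lambda\ge0$, we obtain for almost every $\tau$
\begin{equation}
g+(\ddot y-1)z+\frac12\Omega_+^2z^2\ \ge\ \frac12\Omega_-^2(y-z)_+^2\qquad\text{for all real } z .
\label{closed}
\end{equation}
This is a closed condition on the width alone. Setting $z=0$, and separately minimizing the left side over $z$, gives
\begin{equation}
2g\ge\Omega_-^2y^2,\qquad|\ddot y-1|\le\Omega_+\sqrt{2g}.
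\label{two}
\end{equation}

To solve these inequalities put $Y=\sqrt{2y}$. Where $Y>0$ we have $2g=Y^2(1-\dot Y^2)$ and $\ddot y=Y\ddot Y+\dot Y^2$. Since $g(0)=0$, Eq.~(\ref{two}) gives $\dot y\sim\tau$ and $y\sim\tau^2/2$ at small times. Thus $Y(0)=0$ and $\dot Y(0^+)=1$.

The first inequality in Eq.~(\ref{two}) reads $\dot Y^2\le1-\Omega_-^2Y^2/4$. So $\arcsin(\Omega_-Y/2)$ grows at most at the rate $\Omega_-/2$, and
\[
Y\le\frac2{\Omega_-}\sin\frac{\Omega_-\tau}2\qquad(0\le\tau\le\pi/\Omega_-).
\]
The second gives, after completing a square,
\[
Y\ddot Y\ge(1-\dot Y^2)-\Omega_+Y\sqrt{1-\dot Y^2}\ge-\tfrac14\Omega_+^2Y^2 .
\]
Let $Z=(2/\Omega_+)\sin(\Omega_+\tau/2)$. As long as $Y$ and $Z$ are positive, the Wronskian $\dot YZ-Y\dot Z$ is nondecreasing from zero. Hence $Y/Z$ is nondecreasing from $1$. In particular $Y$ cannot vanish before $Z$ does, and $Y\ge Z$ up to $\tau=2\pi/\Omega_+$. Both bounds hold for every subsequential limit, which proves our last result.

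\medskip\noindent\textbf{Result 3.} \textit{In both traps, for every admissible $v$, every $\eta>0$ and every weak probe, the exact many-body evolution satisfies, uniformly in $\tau$,}
\begin{align}
y_N(\tau)&\ge\frac{1-\cos\Omega_+\tau}{\Omega_+^2}-o(1),&&0\le\tau\le2\pi/\Omega_+,\\
y_N(\tau)&\le\frac{1-\cos\Omega_-\tau}{\Omega_-^2}+o(1),&&0\le\tau\le\pi/\Omega_- .
\end{align}

When the two frequencies are close, Eq.~(\ref{closed}) also forces the cloud to rebound. During the first compression $\dot Y\ge0$. Multiplying $\ddot Y\ge-\Omega_+^2Y/4$ by $\dot Y$ and integrating gives $2g\le\Omega_+^2y^2$, so the compression continues at least until $y=2/\Omega_+^2$. The choice $z=-y$ in Eq.~(\ref{closed}) gives
\[
\ddot y\le1+g/y-\big(2\Omega_-^2-\tfrac12\Omega_+^2\big)y .
\]
Suppose $3\Omega_+^2<4\Omega_-^2$. Once $y\ge2/\Omega_+^2$, the right side is at most $3-4\Omega_-^2/\Omega_+^2<0$ until the compression ends. It remains negative just afterwards by continuity. The motion therefore reverses at a time of order $1/\omega_0$. By Eq.~(\ref{ratio}), this applies to the MOND trap with $v=\gamma r^{-q}$, $3<q\le4$ and small $\eta$.

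\subsection{Experimental Implications}

The two traps are best distinguished by varying $N$ at fixed interaction. The exponents of the size and the frequency are then $(1/2,-3/4)$ for the Newtonian trap and $(1/3,-1/3)$ for the MOND trap. Tuning $a$ instead, as proposed in Ref.~\cite{liu}, is equivalent only while the gas stays dilute. Equation~(\ref{lhy}) gives the leading deviation.

Equation~(\ref{OmM}) provides a test that needs neither $N$ nor $a$. In physical units, with $\omega_-=\omega_0\Omega_-$, it states that for large $N$
\begin{equation}
\sqrt{GMa_0}=\omega_-^2\,\frac{21\langle r^4\rangle-25\langle r^2\rangle^2}{12\langle r^2\rangle}.
\end{equation}
The moments come from an image of the cloud, and $\omega_-$ comes from the monopole spectrum through Result~2.

\section{Conclusion}\label{co}

We have proved the size and frequency scaling laws of Newtonian and MOND traps for the $N$-body Schr\"odinger equation with a fixed repulsion of arbitrary strength. Both traps always bind. The MOND exponents $\pm1/3$ hold at every density and in the presence of a Newtonian core, while the Newtonian exponents are $1/2$ and $-3/4$. The prefactors of the size and of the compressibility frequency are exact, and the real-time compression is bounded on both sides.

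We have not shown that the monopole response is a single sharp line, and Result~2 involves an average over a vanishing probe. The real-time bounds cover only the first oscillation, and we have given no rate of convergence in $N$. Hard-core interactions and positive temperature are not covered by the argument.

\end{document}
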